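\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Av}{\mathfrak{Av}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ac}{\text{\textexclamdown}}
\newcommand{\ot}{\otimes}

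\begin{document}

\title{Minimal models and homotopy theory of averaging algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For averaging operators on associative, Lie and commutative algebras, we construct a homotopy cooperad whose cobar construction resolves the corresponding operad. We reduce this resolution to a minimal model. In the associative and Lie cases, algebraic Morse theory determines its generators in every arity, weight and degree. This yields the deformation complex, its $L_\infty$-structure, and a notion of homotopy averaging algebra for which rectification holds. Rectification fails for the notions proposed so far, because they miss a syzygy of arity two.
\end{abstract}

\subjclass[2020]{18M70, 17B38, 16E40, 16S80}
\keywords{averaging operator, embedding tensor, homotopy cooperad, minimal model, algebraic Morse theory, $L_\infty$-algebra}

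\maketitle
\tableofcontents

\section*{Introduction}

In characteristic zero, the deformations of an algebraic structure are governed by an $L_\infty$-algebra. A structure described by an operad also has a homotopy version. Both are read off from a cofibrant resolution of the operad \cite{LV,MV}, and the smallest such resolution is the minimal model. Finding it is therefore the basic problem in the deformation and homotopy theory of the structure.

Koszul duality solves this problem for many quadratic operads. It does not apply to most of the classical identities for a linear operator on an algebra, which are not quadratic. A Gr\"obner basis gives a resolution \cite{DK}, but in general not a minimal one. Minimal models have been found one at a time: for Rota-Baxter associative algebras \cite{WZ24}, differential algebras with weight \cite{CGWZ}, Nijenhuis algebras \cite{SWZZ}, and recently Rota-Baxter Lie algebras \cite{CWZ}. In the last of these papers, Chen, Wang and Zhou write down a homotopy cooperad directly. They control its cobar construction by a Morse matching which acts at one ``effective'' place in each tree.

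This paper treats another classical identity. An \emph{averaging operator} on an algebra is a linear map $T$ such that
\begin{equation}\label{eq:av}
T(a)T(b)=T(T(a)b)=T(aT(b)).
\end{equation}
Such operators go back to Reynolds' work on turbulence and include conditional expectations; see \cite{PG} for their history and for the free objects. On Lie algebras they are the embedding tensors of gauged supergravity for the adjoint representation \cite{KS}. Several cohomology theories and homotopy versions have been proposed. In the associative case, the complex of Wang and Zhou \cite{WZ20} has two operator cochains in each arity $n\geqslant2$, while that of Das \cite{Das}, built for operators relative to a bimodule, has a Catalan number of them. Sheng, Tang and Zhu \cite{STZ} use Leibniz cochains in the relative Lie case, and Das and Sen \cite{DS} study $2$-term averaging $L_\infty$-algebras. None of these constructions is derived from a resolution of the operad of averaging algebras. To our knowledge, its minimal model and its Quillen homology have remained unknown.

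Let $\cP$ be one of the operads $\Ass$, $\Lie$, $\Com$, and let $\Av$ be the operad of $\cP$-algebras with an averaging operator. It is graded by \emph{weight}, the number of occurrences of $T$. Our first result is a resolution of $\Av$. It is built from an algebra $\bR$ which is isomorphic, through a derivation, to a module of its own differential forms.

\begin{thmA}[Proposition~\ref{prop:square} and Theorem~\ref{thm:res}]
The $\mathbb S$-module $\cP^{\ac}\oplus\bR^*$ is a homotopy cooperad, with structure given by the recursions \eqref{eq:delta} and \eqref{eq:MC}. Its cobar construction $\Av_\infty$ is a cofibrant resolution of $\Av$.
\end{thmA}

The differential of $\Av_\infty$ has a linear part, and a minimal model is obtained as a quotient of $\Av_\infty$. Its generators are those of $\cP_\infty$ together with \emph{operator generators}. Let $g_{n,w,j}$ be the dimension of the space of operator generators of arity $n$, weight $w$ and degree $j$, and put
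\[
r=\sum g_{n,w,j}\,q^{j+1}t^w\,x^n/n!\,.
\]
Our second result determines this series, and hence the Quillen homology of $\Av$.

\begin{thmA}[Proposition~\ref{prop:min} and Theorems~\ref{thm:ass}, \ref{thm:lie}]
For averaging associative algebras,
\[
1+r=\bigl(1+qtx(1+r)^2\bigr)\,\frac{1+qt^2r^2}{1-q^2t^3r^3}.
\]
For averaging Lie algebras, with $z=qt\log(1+r)$,
\[
\frac1{1+r}=1-qtx+\sum_{j\geqslant1}(-q)^{-j}\left(\frac{z^{2j}}{(2j)!}+\frac{z^{2j+1}}{(2j+1)!}\right).
\]
\end{thmA}

In arities $1,2,3,4$ there are thus $1,3,15,93$ planar operator generators in the associative case, against $1,2,2,2$ in \cite{WZ20} and $1,2,5,14$ in \cite{Das}. In the Lie case the dimensions are $1,3,19,193$, against $1,2,6,24$ in \cite{STZ}. For $\cP=\Com$ we obtain the resolution and the minimal model, but no closed formula for $r$. Our third result shows that the additional generators are necessary.

\begin{thmA}[Propositions~\ref{prop:Linf} and~\ref{prop:fail}]
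Every $\Av_\infty$-algebra is weakly equivalent to a differential graded averaging algebra. This fails for any quasi-free model whose only generators of arity at most two are the product, the operator, and the homotopies for \eqref{eq:av}.
\end{thmA}

The second statement applies to the homotopy averaging algebras of \cite{WZ20}, and to those of \cite{Das,STZ} specialized to the adjoint module. It says nothing against the relative theories themselves.

The plan of constructing a homotopy cooperad and then matching trees at an effective position is taken from \cite{CWZ}. Two things differ here. The cooperad is larger than any known cochain complex suggests, so we produce it by a recursion. The Morse matching is then applied to the linear part of the differential, where it extracts the minimal model. The use of derivations of differential forms which commute with $d$ goes back to Fr\"olicher and Nijenhuis, and we borrow its homotopical form from Merkulov \cite{Mer}.

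Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:model} constructs the resolution and the minimal model. Section~\ref{sec:Linf} gives the $L_\infty$-algebra and the comparison with earlier work. Section~\ref{sec:comm} lifts the commutator construction to the resolutions.

\medskip
\noindent\textbf{Conventions.} The ground field $\bfk$ has characteristic zero. We write $\cQ$ for the Koszul dual of $\cP$, so that $\cQ=\Ass,\Com,\Lie$ when $\cP=\Ass,\Lie,\Com$. Algebras are nonunital, and products and brackets are both written by juxtaposition. Operads and $\cP$-algebras are graded homologically, and $\cQ$-algebras cohomologically. Signs follow the Koszul rule.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
A \textbf{collection} is an $\mathbb S$-module $X$ with $X(0)=0$, graded by degree and by a weight $w\geqslant0$, whose components $X(n,w)$ of arity $n$ and weight $w$ are finite dimensional. We use the tensor product of $\mathbb S$-modules, under which arities and weights add. Duals are taken componentwise. Except in Section~\ref{sec:Linf}, algebras and modules are collections and their structure maps preserve arity and weight. All filtrations below are finite in each $(n,w)$.

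Let $Y$ be the collection $\bfk$ in arity $1$, weight $0$ and degree $0$. An operad is the free algebra over itself on $Y$.

For an associative or commutative algebra $L$, put $L_+=\bfk\oplus L$. A module over an associative algebra means a bimodule. The enveloping algebra $\cU(L)$ is $L_+\ot L_+^{\mathrm{op}}$, $L_+$, or the universal enveloping algebra, according as $L$ is associative, commutative, or Lie. Free $L$-modules have the form $\cU(L)\ot N$.

\subsection{Algebraic Morse theory}
Let $(C,\partial)$ be a finite dimensional chain complex with a homogeneous basis. A \textbf{matching} is a set of disjoint pairs $(u,l)$ of basis elements such that $l$ occurs in $\partial u$ with nonzero coefficient. Unmatched elements are \textbf{critical}. For each pair $(u,l)$, draw an arrow from $l$ to every other basis element occurring in $\partial u$. The matching is a \textbf{Morse matching} if this graph has no oriented cycle.

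In that case $C$ is homotopy equivalent to a complex spanned by the critical elements \cite{Sk,JW}. Its differential, and the correction terms in its inclusion into $C$, are sums over zigzag paths. These paths start along a term in the boundary of a critical element. We need only the following consequence.

\begin{thm}\label{thm:morse}
If all critical elements of a Morse matching are cycles, their classes form a basis of $H(C)$.
\end{thm}

\subsection{Homotopy cooperads and Koszul duality}
A coaugmented \textbf{homotopy cooperad} structure on $Y\oplus sG$ is the same as a differential on the free operad generated by $G$. This dg operad is its \textbf{cobar construction}; see \cite{MV,CWZ}. A quasi-free resolution is a \textbf{minimal model} if its differential is decomposable and its generators admit a filtration which the differential lowers. Our generators have nonnegative degrees, so the filtration by degree always serves, and it also shows that our resolutions are cofibrant.

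A $\cP_\infty$-structure on a collection $A$ is a differential on the free algebra $S(A)=\cQ((sA)^*)$. For a dg $\cQ$-algebra $L$, let $\Cob(L)=(\cP(s^{-1}L^*),\partial)$ be the cobar construction of the coalgebra $L^*$. We use three standard facts \cite[Chapters 2 and 11]{LV}.
\begin{itemize}
\item[(K1)] The canonical map $S(\Cob(L))\to L$ is a quasi-isomorphism.
\item[(K2)] A morphism of quasi-free dg $\cQ$-algebras is a quasi-isomorphism if and only if its linear part is one. For collections this follows by induction on arity.
\item[(K3)] Let $B=\Cob(L)$. For a dg $B$-module $N$, let $\Kos(N)=\cU(L)^*\ot N$ be the tensor product twisted by the canonical map $L^*\to B$. Then $\Kos(\cU(B)\ot Z)\simeq Z$ for every complex $Z$.
\end{itemize}
For $\cP=\Ass$ or $\Lie$, (K3) is the acyclicity of the twisted tensor product of a coalgebra with its associative cobar construction. For $\cP=\Com$ it is the acyclicity of the Chevalley--Eilenberg resolution.

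\begin{lem}\label{lem:koszul}
Let $L=(\cQ(X),\partial)$ be quasi-free, and give $X$ the linear part of $\partial$. Then $H^j(X)\cong H_{j-1}(\Cob(L))^*$. If $H(L)$ is concentrated in degree $1$ in arities $\leqslant n$, then so is $H(X)$.
\end{lem}

\begin{proof}
The isomorphism follows from (K1) and (K2). Filter $\Cob(L)$ by the number of generators. The first page is $\cP(s^{-1}H(L)^*)$, which lies in degree $0$ in arities $\leqslant n$.
\end{proof}

\subsection{Differential forms}
For a $\cQ$-algebra $L$, let $\Omega(L)=\bigoplus_{k\geqslant0}\Omega^k(L)$ be the quotient of $\cQ(L\oplus dL)$ by the multiplication table of $L$ and the Leibniz rule for $d$. Here $k$ counts the symbols $d$. The derivation $d$ squares to zero and has degree $1$ \emph{and weight $1$}. We have $\Omega^0(L)=L$ and $\Omega(\cQ(X))=\cQ(X\oplus dX)$. Every derivation $L\to\Omega(L)$ extends uniquely to a derivation of $\Omega(L)$ which commutes with $d$ in the graded sense. We call this its \textbf{extension to forms}.

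Given an algebra map $\theta:\cQ(V)\to L$, let
\[
d_\theta:\cQ(V)\to\cU(L)\ot dV
\]
be the derivation along $\theta$ with $v\mapsto dv$. Suppose that $S=(\cQ(V),\partial_S)$ and $L$ are dg algebras and that $\theta$ is a chain map. Then $\cU(L)\ot dV$ is a dg $L$-module $E(\theta)$, with differential $dv\mapsto-d_\theta\partial_Sv$. In particular $E(\mathrm{id}_S)=\Omega^1(S)$.

\begin{lem}\label{lem:E}
A quasi-isomorphism $\varphi:S'\to S$ of quasi-free dg algebras induces a quasi-isomorphism $E(\theta\varphi)\to E(\theta)$, given by $dv'\mapsto d_\theta\varphi(v')$.
\end{lem}

\begin{proof}
Filter by the arity of the factor $dV'$ or $dV$. Only the linear parts of $\varphi$ and of the differentials survive in the associated graded complexes. Now apply (K2).
\end{proof}

\section{The minimal model of averaging algebras}\label{sec:model}

\subsection{A homotopy cooperad for averaging algebras}
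Fix a collection $V$. For a $\cQ$-algebra $R$, define the $R$-modules
\[
E=\cU(R)\ot dV,\qquad M=E\oplus\Omega^{\geqslant2}(R).
\]

\begin{lem}\label{lem:R}
There is a $\cQ$-algebra $R=R(V)$ with a bijective derivation $\Phi:R\to M$ of degree $1$. It is unique up to unique isomorphism and functorial in $V$. Moreover, $R$ is a free $\cQ$-algebra.
\end{lem}

\begin{proof}
The module $M$, in arities $\leqslant n$, depends only on the algebra $R$ in arities $<n$. This is clear for $E$. A monomial in $\Omega^{\geqslant2}$ has at least two factors. Each defining relation has form degree at most one, so it enters $\Omega^{\geqslant2}$ only after multiplication by a further factor. This proves the claim for $\Omega^{\geqslant2}$.

We are therefore forced, inductively, to take for $R(n)$ the shift of $M(n)$, with $\Phi$ tautological. Writing $I=\Phi^{-1}$, we are also forced to put
\begin{equation}\label{eq:prod}
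fg=I\bigl(\Phi(f)\,g+(-1)^{|f|}f\,\Phi(g)\bigr).
\end{equation}
The map $f\mapsto(f,\Phi f)$ embeds $R(\leqslant n)$ multiplicatively into the semidirect product of the truncated algebra $R(<n)$ with the shifted module $M(\leqslant n)$. Hence the identities of $\cQ$ hold in arity $n$. This gives existence, uniqueness and functoriality.

The same recursion with a free module $\cU(R)\ot N$ in place of $M$ has a unique solution $R_N$. For $\cQ=\Ass,\Com,\Lie$, it is the algebra underlying the free dendriform, Zinbiel, or pre-Lie algebra on the shift of $N$. Indeed, each of these is the free module on its generators for the split operations \cite{Lod,CL}, and the identity map is a derivation into this module. These algebras are free associative \cite{LR}, free commutative \cite[Chapter 6]{Reu}, and free Lie \cite{Cha}, respectively. Thus $R_N$ is free.

Suppose that $R$ agrees with $\cQ(X)$ in arities $<n$. Each $\Omega^k(\cQ(X))$ with $k\geqslant1$ is a free $\cQ(X)$-module. This is evident for $\cQ=\Ass$ and $\Com$. For $\cQ=\Lie$ it is the $k$-th component of the free Lie algebra on $\cU(\cQ(X))\ot dX$, by Lazard elimination. It is then a summand of a tensor power of a free module. So it is projective, and hence free because the enveloping algebra is connected. Consequently $M$ agrees with some $\cU(R)\ot N$ in arities $\leqslant n$, and there $R\cong R_N$ by uniqueness. Freeness follows by induction.
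\end{proof}

Put $\bR=R((sY)^*)$. Substitution of a collection is an exact symmetric monoidal functor, so
\[
R((sA)^*)=\bR\circ A^*.
\]
Each $\bR(n)$ is finite dimensional, and $\bR$ lies in degrees $\geqslant1$ and weights $\geqslant1$. Write $v$ for the generator of $(sY)^*$ and $e=I(dv)$. Then $e$ spans the part of degree $1$. The part of degree $2$ is spanned by the elements $I(e\,dv)$ and $I(dv\,e)$ of arity two.

Let $S=\cQ(V)$. Suppose we are given the following data, subject for now to no equations:
\begin{itemize}
\item a derivation $\partial_S$ of $S$ of degree $1$, with $\partial_S|_V=\partial_V+\mu$, where $\partial_V:V\to V$ and $\mu:V\to\cQ^{\geqslant2}(V)$;
\item an algebra map $\theta:S\to R=R(V)$ of degree $0$.
\end{itemize}
Let $\pi:M\to\Omega^{\geqslant1}(R)$ be the $R$-linear map which sends $dv$ to $d\theta(v)$ and is the identity on $\Omega^{\geqslant2}(R)$. Thus $\pi d_\theta=d\theta$. Let $K_+$ be the extension to forms of the derivation $\pi\Phi$.

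For a derivation $\delta$ of $R$ of degree $1$, let $K_0$ be its extension to forms. Let $\delta_M$ be the operator on $M$ which is $K_0$ on $\Omega^{\geqslant2}(R)$, and which on $E$ is the derivation over $\delta$ with $\delta_M(dv)=-d_\theta\partial_Sv$.

For a map $F:V\to V$, we write $L_F$ for its extension by the Leibniz rule to any Schur functor of $V$, such as $S$, $R$ or $M$. It commutes with $\Phi$ and $d$ in the graded sense.

\begin{lem}\label{lem:delta}
There is a unique derivation $\delta$ of $R$ of degree $1$ such that
\begin{equation}\label{eq:delta}
\Phi\delta+\delta_M\Phi+K_+^2=0\qquad\text{on }R.
\end{equation}
We have $\delta=\delta^\circ+L_{\partial_V}$, where $\delta^\circ$ is the solution for the same $\mu,\theta$ and for $\partial_V=0$.
\end{lem}

\begin{proof}
The restriction of $K_+^2$ to $R$ is a derivation with values in $\Omega^{\geqslant2}(R)\subset M$. On $M(n)$, the operator $\delta_M$ involves $\delta$ only in arities $<n$. So \eqref{eq:delta} defines $\delta$ inductively. For $fg$ of arity $n$, the inductive hypothesis gives
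\begin{align*}
-(\delta_M\Phi+K_+^2)(fg)
&=\Phi\delta f\cdot g+(-1)^{|f|}\Phi f\cdot\delta g-(-1)^{|f|}\delta f\cdot\Phi g+f\cdot\Phi\delta g\\
&=\Phi\bigl(\delta f\cdot g+(-1)^{|f|}f\cdot\delta g\bigr).
\end{align*}
Hence $\delta$ is a derivation. Finally, $K_+$ does not depend on $\partial_V$, and $\Phi L_{\partial_V}+L_{\partial_V}\Phi=0$. So $\delta^\circ+L_{\partial_V}$ solves \eqref{eq:delta}.
\end{proof}

Let $\Av_\infty$ be the free graded operad on
\[
G=s^{-1}\overline{\cP^{\ac}}\oplus s^{-1}\bR^*.
\]
The first summand consists of the generators $m_k$ of $\cP_\infty$, in weight $0$. The generator dual to $e$ is denoted by $T$. By duality, an $\Av_\infty$-algebra structure on a collection $A$ is a pair $(\mu,\theta)$ as above for $V=(sA)^*$. Let $\partial_A$ be an endomorphism of $A$ of degree $-1$, with transpose $\partial_V$. Consider the equations
\begin{equation}\label{eq:MC}
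\mu\partial_V+\partial_S\mu=0,\qquad \theta\partial_S=\delta\theta\qquad\text{on }V.
\end{equation}
Write $\partial_S^\circ=\partial_S-L_{\partial_V}$. By Lemma~\ref{lem:delta}, these equations read
\[
\mu\partial_V+L_{\partial_V}\mu=-\partial_S^\circ\mu,\qquad
\theta\partial_V-L_{\partial_V}\theta=\delta^\circ\theta-\theta\mu .
\]
The left sides are the transposes of the commutators of $\partial_A$ with the generating operations. The right sides are obtained from $\mu$ and $\theta$ by composition and by natural maps of Schur functors. They are therefore transposes of operations given by fixed elements of $\Av_\infty$.

\begin{defn}
We denote by $\partial$ the derivation of $\Av_\infty$ which sends each generator to the corresponding element. Thus \eqref{eq:MC} says exactly that $\partial_A$ is compatible with $\partial$.
\end{defn}

On the generators $m_k$, this is the differential of $\cP_\infty$.

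\begin{prop}\label{prop:square}
We have $\partial^2=0$. Hence $\cP^{\ac}\oplus\bR^*$ is a homotopy cooperad with cobar construction $\Av_\infty$. For every dg $\Av_\infty$-algebra, the operators
\[
\delta\ \text{ on }R,\qquad K=K_0+K_+\ \text{ on }\Omega(R),\qquad D=\delta_M+K_+\pi\ \text{ on }M
\]
square to zero, and $\Phi\delta=-D\Phi$ and $\pi D=K\pi$.
\end{prop}

\begin{proof}
Assume only \eqref{eq:MC}, and put $F=\partial_V^2$. The first equation gives $\partial_S^2=L_F$. The second gives $\theta\partial_S=\delta\theta$ on all of $S$. It follows that $\delta_Md_\theta=-d_\theta\partial_S$ on $S$. It also follows that $\pi\delta_M=K_0\pi$, because
\[
\pi\delta_M(dv)=-d\theta\partial_Sv=-d\delta\theta v=K_0\pi(dv).
\]
Thus $\pi D=K\pi$. The identity $\Phi\delta=-D\Phi$ is \eqref{eq:delta}.

Applying $\pi$ to \eqref{eq:delta} shows that the derivation $K_+K_0+K_0K_++K_+^2$ vanishes on $R$. It commutes with $d$, so it vanishes on $\Omega(R)$. Therefore $K^2=K_0^2$ and
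\[
D^2=\delta_M^2+(K_0K_++K_+K_0+K_+^2)\pi=\delta_M^2 .
\]
We deduce that $\Phi\delta^2=\delta_M^2\Phi$. Also $\delta_M^2(dv)=d_\theta\partial_S^2v=dFv$. So if $\delta^2=L_F$ in arities $<n$, then $\delta_M^2=L_F$ on $M(n)$, and then $\delta^2=L_F$ on $R(n)$. Hence $\delta^2=L_F$. When $F=0$, this proves all the assertions about dg algebras.

Now take $A=\Av_\infty$ and $\partial_A=\partial$, so that \eqref{eq:MC} holds. Since $\partial_S$ commutes with $\partial_S^2$, and since $\theta\partial_S^2=\delta^2\theta$, we have
\[
\mu F=L_F\mu,\qquad\theta F=L_F\theta .
\]
Let $\varepsilon:V\to(sY)^*$ be the restriction map; then $\varepsilon F=0$. The map $(\varepsilon,\mu,\theta)$ is injective, because every nontrivial tree has a root vertex. For $v\in V(n,w)$, the factors of $\mu v$ have smaller arity, and those of $\theta v$ have smaller weight. Induction on $n+w$ gives $F=0$, that is, $\partial^2=0$.
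\end{proof}

\begin{remark}
The definition was suggested by the following picture, which the proofs do not use. The algebra $R$ is the Chevalley--Eilenberg algebra of a derived image of $T$. The summand $E$ records that $T$ is linear over its image. Keeping only $E$ gives the diassociative and Leibniz cochains of \cite{Das,STZ}. But $T$ also acts on its own image, where it commutes with all multiplications. The summands $\Omega^k(R)$, $k\geqslant2$, hold the higher homotopies of this action.
\end{remark}

\subsection{The cobar construction is a resolution}

\begin{lem}\label{lem:H0}
$H_0(\Av_\infty)=\Av$.
\end{lem}

\begin{proof}
The generators of degree $0$ are $m_2$ and $T$. It suffices to identify the dg $\Av_\infty$-algebras concentrated in degree $0$. For these, $V$ lies in degree $1$ and $\theta=\iota T^*$, where $\iota(v)=I(dv)$. The first equation in \eqref{eq:MC} says that $m_2$ is a $\cP$-algebra structure.

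We have $K_+\theta v=d\theta T^*v$, so
\[
K_+^2\theta v=-dK_+\theta T^*v=-dd\theta T^*T^*v=0 .
\]
Applying $\Phi$ to the second equation therefore gives $d_\theta\mu(T^*v)=\Phi\theta\mu(v)$. Write $\mu(v)=\sum v'v''$ and $\mu(T^*v)=\sum u'u''$. The equation becomes
\[
\sum\bigl(du'\cdot\iota T^*u''-\iota T^*u'\cdot du''\bigr)
=\sum\bigl(dT^*v'\cdot\iota T^*v''-\iota T^*v'\cdot dT^*v''\bigr).
\]
Its components in $dV\cdot\iota V$ and $\iota V\cdot dV$ are the transposes of $T(aT(b))=T(a)T(b)$ and $T(T(a)b)=T(a)T(b)$. For $\cP=\Lie$ or $\Com$ the two components are identified by symmetry, and so are the two identities.
\end{proof}

\begin{thm}\label{thm:res}
The projection $\Av_\infty\to\Av$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Take $A=\Av_\infty$, with the associated $V$, $(R,\delta)$ and $\theta$. Put $B=\Cob(R)$. By Lemma~\ref{lem:H0}, we must show that $H(A)$ lies in degree $0$.

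\smallskip
\emph{Step 1: passing to a $\cP$-algebra.} Cut each tree at the vertices from $s^{-1}\bR^*$ which are closest to the root. This gives
\[
A=\cP_\infty(Y\oplus s^{-1}R^*).
\]
The second equation in \eqref{eq:MC} says that the inclusion of $s^{-1}R^*$ is a twisting morphism. So $\cP_\infty\to\cP$ induces a strict morphism of dg $\cP_\infty$-algebras
\[
A\longrightarrow A'=B\sqcup\cP(Y).
\]
It is a quasi-isomorphism, as one sees by filtering by the number of generators.

Write $A'=B\oplus J$, where $J$ is the ideal generated by $Y$. For $\cP=\Ass,\Com,\Lie$ respectively, the dg $B$-module $J$ is
\[
\bigoplus_{j\geqslant1}B_+\ot(Y\ot B_+)^{\ot j},\qquad
B_+\ot\Sym^{\geqslant1}(Y),\qquad
\Lie(\cU(B)\ot Y).
\]
The last module is a summand of $\bigoplus_{j\geqslant 1}(\cU(B)\ot Y)^{\ot j}$, and
\[
(\cU(B)\ot Y)^{\ot j}\cong\cU(B)\ot\bigl(\cU(B)^{\ot(j-1)}\ot Y^{\ot j}\bigr)
\]
with $B$ acting on the first factor on the right. Using the Poincar\'e--Birkhoff--Witt theorem in the Lie case, we obtain in all three cases:
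\begin{itemize}
\item[($*$)] $J$ is a summand of $\cU(B)\ot Z$, where the complex $Z$ is a direct sum of summands of complexes $B^{\ot i}\ot Y^{\ot j}$ with $i\geqslant0$ and $j\geqslant1$.
\end{itemize}

\smallskip
\emph{Step 2: the cohomology of forms.} We claim that
\begin{equation}\label{eq:key}
H^j(\Omega(R),K)\cong H_{j-1}(\Kos(J))^* .
\end{equation}
Give $R\oplus M$ the differential $(f,m)\mapsto(\delta f,\Phi f+Dm)$. By Proposition~\ref{prop:square} this is a complex, and it is acyclic because $\Phi$ is bijective. The map
\[
\mathrm{id}\oplus\pi:R\oplus M\to(\Omega(R),K)
\]
is a chain map, so its cone has the cohomology of $(\Omega(R),K)$. Filter by form degree, placing $E$ in form degree $1$. The map is bijective in every other form degree. Hence $H(\Omega(R),K)$ is the cohomology of the cone of $\pi:E(\theta)\to\Omega^1(R)$.

The algebra $R$ is quasi-free by Lemma~\ref{lem:R}. Let $\theta'$ be the composite $S(A')\to S(A)\to R$. It also factors as
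\[
S(A')\to S(B)\xrightarrow{\ \theta_B\ }R,
\]
where $\theta_B$ is the map of (K1). By Lemma~\ref{lem:E}, both $E(\theta')\to E(\theta)$ and $E(\theta_B)\to\Omega^1(R)$ are quasi-isomorphisms. So we may replace $\pi$ by the surjection $E(\theta')\to E(\theta_B)$, whose kernel is $\cU(R)\ot d(sJ)^*$.

As $\theta'$ vanishes on $(sJ)^*$, the differential of this kernel involves only the differentials of $R$ and $J$ and the action of $B$ on $J$. The kernel is therefore the dual of $\Kos(J)$, with degrees raised by $2$. The $j$-th cohomology of the cone is the $(j+1)$-st cohomology of the kernel. This proves \eqref{eq:key}.

\smallskip
\emph{Step 3: induction on arity.} Suppose that $H(B)$ lies in degree $0$ in arities $<n$. By ($*$), $H(Z)$ lies in degree $0$ in arities $\leqslant n$. By (K3), so does $H(\Kos(J))$. By \eqref{eq:key}, $H(\Omega(R),K)$ lies in degree $1$ in these arities.

Write $R=\cQ(X)$, so that $\Omega(R)=\cQ(X\oplus dX)$. Lemma~\ref{lem:koszul} shows that $X\oplus dX$, with the linear part of $K$, has cohomology only in degree $1$ in arities $\leqslant n$. It contains $dX$ as a subcomplex with quotient $X$. For $j\neq1$ the connecting map
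\[
H^j(X)(n,w)\longrightarrow H^{j+1}(dX)(n,w)\cong H^j(X)(n,w-1)
\]
is therefore injective. Induction on $w$ gives $H^j(X)(n)=0$ for $j\ne1$. By Lemma~\ref{lem:koszul}, $H(B)(n)$ lies in degree $0$.

Thus $H(B)$ lies in degree $0$ in all arities. By ($*$) so does $H(J)$, and hence so does $H(A)=H(B)\oplus H(J)$.
\end{proof}

\subsection{The minimal model}
Let $\partial_1$ be the linear part of $\partial$. It vanishes on the $m_k$. On $s^{-1}\bR^*$ it is, up to sign, the transpose of the differential $\delta$ of $\bR$ attached to the data $\partial_V=0$, $\mu=0$, $\theta=0$. In this subsection $\delta$ always denotes that differential. For it, $\pi$ vanishes on $E$ and $\delta_M(dv)=0$.

\begin{prop}\label{prop:min}
Choose an equivariant homogeneous decomposition $G=G_H\oplus G'\oplus\partial_1G'$, with $\partial_1$ injective on $G'$ and zero on $G_H$. The quotient $\Av_{\min}$ of $\Av_\infty$ by the ideal generated by $G'$ and $\partial G'$ is a minimal model of $\Av$. Its generators are
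\[
G_H\cong s^{-1}\overline{\cP^{\ac}}\oplus s^{-1}H(\bR,\delta)^* .
\]
\end{prop}

\begin{proof}
Replacing $\partial_1G'$ by $\partial G'$ is a change of generators which is unitriangular for the number of vertices. So the quotient is free on $G_H$, and its differential is decomposable. Filter by the number of vertices. The associated graded projection is the free operad functor applied to $(G,\partial_1)\to G_H$, which is a quasi-isomorphism.

The boundaries of the generators of degree $1$ are decomposable. Hence $G'$ lies in degrees $\geqslant2$, and the ideal lies in positive degrees. The map to $\Av$ thus factors through $\Av_{\min}$, and Theorem~\ref{thm:res} applies.
\end{proof}

It remains to compute $H(\bR,\delta)$. One matching will serve for both $\cP=\Ass$ and $\cP=\Lie$.

Fix a set of letters. In the associative case, a \textbf{block} is a list of at least two letters. In the Lie case the letters are totally ordered, and a block is an increasing list of at least two letters. A \textbf{string} is a finite sequence of blocks and inert symbols. To \textbf{split} a block is to replace it by two consecutive blocks, by deconcatenation in the first case and by any unshuffle in the second. Two consecutive blocks are \textbf{joinable} if their concatenation is a block.

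\begin{defn}
The \textbf{effective block} of a string is the first block which either has at least four letters, or has two letters and is joinable to the next entry. A string with no effective block is \textbf{normal}.
\end{defn}

A normal string admits no splitting. We order strings lexicographically, comparing blocks first by length and then by their letters.

\begin{lem}\label{lem:match}
Let $u$ be a string whose effective block has at least four letters. Pair it with the string $l$ obtained by splitting off the first two letters of that block. These pairs partition the non-normal strings. Every other string obtained by splitting a block of $u$ is greater than $l$.
\end{lem}

\begin{proof}
Whether a block is joinable to the next one depends only on the first letter of the latter. So splitting off two initial letters, or undoing this, does not change the position of the effective block. This proves the first claim.

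Blocks preceding the effective block cannot be split. Splitting a later block leaves at least four letters in the effective position, where $l$ has two. Another splitting of the effective block leaves there either at least three letters or a greater pair of letters.
\end{proof}

We first take $\cP=\Ass$. All constructions then preserve the order of the inputs, so we may use planar bases. We have
\[
E=\bR_+\ot dv\ot\bR_+,\qquad\Omega^k(\bR)=\bR_+\ot(d\bR)^{\ot k}.
\]
Hence $\bR_+$ has a recursively defined basis of \textbf{trees}
\[
[b|\beta_1|\cdots|\beta_m]=I(\cdots I(I(b\beta_1)\beta_2)\cdots\beta_m),\qquad m\geqslant0 .
\]
Here $b=1$ or $b=I(f\,dv\,f')$ for trees $f,f'$. Each $\beta_i=df_1\cdots df_k$ is a block, whose letters are the differentials of trees $f_l\neq1$. The \textbf{spines} of the tree are the string $(\beta_1|\cdots|\beta_m)$ together with the spines of all the constituent trees $f,f',f_l$. We list them in depth-first order. This order does not depend on where one block ends and the next begins.

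\begin{thm}\label{thm:ass}
For $\cP=\Ass$, a planar basis of operator generators of $\Av_{\min}$ is indexed by the trees $\ne1$ in which every spine has block lengths $(3,\dots,3)$ or $(3,\dots,3,2)$, with any number $\geqslant0$ of threes. Their series is given by the first formula of Theorem~B.
\end{thm}

\begin{proof}
We have $K_+b=0$, and for $m\geqslant1$
\[
K_+[b|\beta_1|\cdots|\beta_m]=[b|\beta_1|\cdots|\beta_{m-1}]\,\beta_m .
\]
By \eqref{eq:delta}, $\delta I(f\,dv\,f')$ is obtained by applying $\delta$ to $f$ and $f'$, and
\[
\delta I(f\beta)=-I\bigl(K_0(f\beta)+K_+f\cdot\beta+(-1)^{|f|}f\cdot K_+\beta\bigr).
\]
Recall that $K_0df_l=-d\delta f_l$ and $K_+df_l=-dK_+f_l$. By induction, $\delta$ sends a tree to the signed sum of the trees obtained by one of the following moves, performed anywhere in the tree.
\begin{itemize}
\item[(i)] Concatenate two consecutive blocks of a spine.
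\item[(ii)] Inside a block, replace a letter $d[b|\beta_1|\cdots|\beta_m]$ by the letter $d[b|\beta_1|\cdots|\beta_{m-1}]$ followed by the letters of $\beta_m$. This requires $m\geqslant1$ and $[b|\beta_1|\cdots|\beta_{m-1}]\ne1$.
\end{itemize}
Define the \textbf{depth} of a tree as the sum, over its inputs, of the number of letters containing that input. Move (i) preserves depth and move (ii) lowers it. Distinct moves of type (i) give distinct trees, so each has coefficient $\pm1$. Both moves create a block with at least four letters.

Pass to the transposed complex, and apply the pairing of Lemma~\ref{lem:match} to the first non-normal spine of each tree. This is a matching. Consider an arrow of the associated graph. If it reverses a move (ii), the depth increases. If it reverses a move (i), the depth and the tree with its block boundaries erased are unchanged. The list of spines then increases lexicographically, by Lemma~\ref{lem:match} and because earlier spines cannot be split. So there is no oriented cycle.

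The critical trees are those with only normal spines, and these are the trees in the statement. They contain no block with four or more letters, so they are cycles. Theorem~\ref{thm:morse} shows that they form a basis of the homology.

For the series, recall that $d$ raises degree and weight by $1$, while $I$ lowers degree by $1$. The choices of $b$ contribute $1+qtx(1+r)^2$. A block of length $k$ contributes $q^{k-1}t^kr^k$. So the normal spines contribute $(1+qt^2r^2)/(1-q^2t^3r^3)$.
\end{proof}

\begin{thm}\label{thm:lie}
For $\cP=\Lie$, the series of operator generators of $\Av_{\min}$ is given by the second formula of Theorem~B.
\end{thm}

\begin{proof}
Now $\bR$ is commutative. If $X$ is a space of free generators, then
\[
M=\bR_+\ot N,\qquad N=\bfk\,dv\oplus\Sym^{\geqslant2}(dX).
\]
The words $[n_1|\cdots|n_m]=I([n_1|\cdots|n_{m-1}]\,n_m)$ identify $\bR_+$ with the tensor space on the shift of $N$. By \eqref{eq:prod} the product is the shuffle product. Since $N(n)$ involves $X$ only in arities $<n$, we may choose $X$ inductively as the image of the first Eulerian idempotent \cite[\S4.5]{LodC}.

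\smallskip
\emph{The leading differential.} Define a depth grading as follows. The element $dv$ has depth $0$. For $f\in X$, the depth of $df$ is the depth of $f$ plus its arity. Depth is additive on words and products.

For $f\in\bR$, the part of $df$ whose depth equals the depth of $f$ plus its arity comes from the component of $f$ in $X$. All other terms have smaller depth. Also $K_+[n_1|\cdots|n_m]=[n_1|\cdots|n_{m-1}]\,\pi(n_m)$, so $K_+$ preserves depth on $\bR$. For $f\in X$, the form $K_+df=-dK_+f$ has smaller depth than $df$, since $d$ acts only on the coefficient $[n_1|\cdots|n_{m-1}]$, which has smaller arity than $f$.

It follows inductively from \eqref{eq:delta} that $\delta$ does not raise depth. Its depth-preserving part $\delta_0$ is the bar differential of a commutative dg algebra structure on $N$. The product is that of $\Sym^{\geqslant2}(dX)$, with $dv\cdot N=0$. The internal differential is induced by $\delta_0$ on the indecomposables $X$.

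The bar differential commutes with the Eulerian idempotents. So $X$ is a subcomplex, and
\[
H(\bR_+,\delta_0)=\Sym(H),\qquad H=H(X,\delta_0).
\]
Choose equivariant homogeneous cocycle representatives $H\subset X$. The inclusion of $N_H=\bfk\,dv\oplus\Sym^{\geqslant2}(dH)$ into $N$ is a quasi-isomorphism. Hence $H(\bR_+,\delta_0)$ is the cohomology of the bar complex of $N_H$.

\smallskip
\emph{The matching.} Choose a basis of $dH$ on each set of inputs, and use these elements as letters. The letters in a word have disjoint sets of inputs, and we order them by their least input. The bar complex of $N_H$ then has a basis of strings, with $dv$ as inert symbols. Its transposed differential is the signed sum of all splittings. By Lemma~\ref{lem:match} and Theorem~\ref{thm:morse}, the normal strings form a basis of the homology. In particular:
\begin{itemize}
\item[($**$)] the projection of this bar complex onto the strings with all blocks of length $\leqslant3$ is injective on cohomology.
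\end{itemize}

Let $r_0$ be the series of $H(\bR,\delta_0)$. The series of the letters is $z=qt\log(1+r_0)$. An inert symbol contributes $qtx$, and a block of length $k$ contributes $q^{-1}z^k/k!$. A string of blocks of lengths $2,3$ and inert symbols is normal exactly when no block of length $2$ is joinable to its successor.

Apply inclusion--exclusion to these forbidden adjacencies. A chain of $j$ blocks linked by $j-1$ forbidden adjacencies is a single increasing list of $2j$ or $2j+1$ letters. It has weight $(-1)^{j-1}q^{-j}$. Therefore
\[
\frac1{1+r_0}=1-qtx-\sum_{j\geqslant1}(-1)^{j-1}q^{-j}\left(\frac{z^{2j}}{(2j)!}+\frac{z^{2j+1}}{(2j+1)!}\right).
\]

\smallskip
\emph{Degeneration.} It remains to show that $r=r_0$. Construct $\bar\bR$ by the recursion of Lemma~\ref{lem:R}, using the quotient $E\oplus\Omega^2\oplus\Omega^3$ of $M$. As above, it is a shuffle algebra with Eulerian generators $\bar X$. The induced algebra map $p:\bR\to\bar\bR$ acts on words entry by entry. It preserves depth and sends $X$ to $\bar X$.

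On $\bR$, the map $K_+$ takes values in $\Omega^{\geqslant2}$, and so $K_+^2$ takes values in $\Omega^{\geqslant4}$. Induction in \eqref{eq:delta} therefore gives $p\delta=0$, and hence also $p\delta_0=0$.

Suppose that $H\to\bar X$ is injective in arities $<n$. By ($**$), the map $H(\bR,\delta_0)\to\bar\bR$ is injective in arity $n$. So its restriction $H\to\bar X$ is injective in arity $n$. By induction, $p$ is injective on $H(\bR,\delta_0)$.

Dually, every class in the homology of $(\bR^*,\delta_0^*)$ is represented in the image of $p^*$. This image is graded by depth and consists of $\delta^*$-cycles. So the spectral sequence of the depth filtration degenerates, and $r=r_0$.
\end{proof}

\section{The $L_\infty$-algebra and homotopy averaging algebras}\label{sec:Linf}

\subsection{The deformation complex and the homotopy version}
In this section $A$ is an ordinary chain complex.

\begin{defn}
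A \textbf{homotopy averaging $\cP$-algebra} structure on $A$ is a morphism of dg operads $\Av_\infty\to\End_A$.
\end{defn}

\begin{prop}\label{prop:Linf}
The graded space
\[
\mathfrak C(A)=\prod_{n\geqslant1}\Hom_{\mathbb S_n}(sG(n),\End_A(n))
\]
is an $L_\infty$-algebra whose Maurer--Cartan elements are the homotopy averaging structures on $A$. Twisting by the element attached to an averaging algebra gives its operadic deformation complex. The homotopy categories of $\Av_\infty$-algebras and of dg averaging algebras are equivalent. The same statements hold for $\Av_{\min}$, with $G_H$ in place of $G$.
\end{prop}

\begin{proof}
The $L_\infty$-structure is the convolution structure of \cite{MV}. Its $k$-th bracket is dual to the part of $\partial$ with $k$ vertices. The boundary of each generator is a finite sum, so the Maurer--Cartan equation makes sense. The twisted complex is the complex of derivations from the resolution to $\End_A$, which is the definition of the deformation complex. In characteristic zero, a quasi-isomorphism of dg operads induces an equivalence of homotopy categories of algebras \cite{Hin}. Apply Theorem~\ref{thm:res} and Proposition~\ref{prop:min}.
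\end{proof}

Let $A$ be an averaging associative algebra, and number the cochains so that infinitesimal deformations are $2$-cocycles. Theorem~\ref{thm:ass} gives
\begin{align*}
C^2&=\Hom(A^{\ot2},A)\oplus\Hom(A,A),\\
C^3&=\Hom(A^{\ot3},A)\oplus\Hom(A^{\ot2},A)^{\oplus2},\\
C^4&=\Hom(A^{\ot4},A)\oplus\Hom(A^{\ot3},A)^{\oplus5}\oplus\Hom(A^{\ot2},A).
\end{align*}
The last summand of $C^4$ has no counterpart in \cite{WZ20,Das}. It imposes an additional condition on $3$-cocycles, which we now identify.

\subsection{Comparison with earlier homotopy versions}
By Lemma~\ref{lem:H0}, the operator generators of degree $1$ may be normalized to $h_l,h_r$ with
\begin{equation}\label{eq:h}
\partial h_l(a,b)=Ta\cdot Tb-T(Ta\cdot b),\qquad
\partial h_r(a,b)=Ta\cdot Tb-T(a\cdot Tb).
\end{equation}
Here $h_r(a,b)=-h_l(b,a)$ for $\cP=\Lie$, and $h_r(a,b)=h_l(b,a)$ for $\cP=\Com$. Put
\[
\zeta(a,b)=(h_l-h_r)(Ta,Tb)-T\bigl(h_l(a,Tb)-h_r(Ta,b)\bigr).
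\]

\begin{prop}\label{prop:fail}
Let $\mathcal O\to\Av$ be a morphism from a quasi-free dg operad with no generators of arity $0$. Suppose that its generators of arity $\leqslant2$ are the product, $T$, and $h_l,h_r$ as in \eqref{eq:h}. Then $\zeta$ represents a nonzero class in $H_1(\mathcal O)$. Some $\mathcal O$-algebra is not connected to any dg averaging algebra by quasi-isomorphisms.
\end{prop}

\begin{proof}
From \eqref{eq:h} we get
\begin{align*}
\partial(h_l-h_r)(Ta,Tb)&=T(Ta\cdot T^2b-T^2a\cdot Tb),\\
\partial\bigl(h_l(a,Tb)-h_r(Ta,b)\bigr)&=Ta\cdot T^2b-T^2a\cdot Tb .
\end{align*}
So $\zeta$ is a cycle. It is nonzero, since the monomial $h_l(Ta,Tb)$ has coefficient $1$. A tree of arity two has exactly one binary vertex, so $\mathcal O(2)$ vanishes in degree $2$. Hence $\zeta$ is not a boundary.

The class of $\zeta$ defines a natural operation on the homology of $\mathcal O$-algebras. This operation vanishes on dg averaging algebras, where $h_l=h_r=0$. It does not vanish on the free $\mathcal O$-algebra on two generators.
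\end{proof}

In $\Av_\infty$ there is, up to permutation, exactly one further generator $\kappa$ of arity two. It is dual to $I(de\,de)$, and has degree $2$ and weight $4$. Theorem~\ref{thm:res} forces $\partial\kappa=\zeta$ after rescaling.

\begin{exam}
The homotopy versions in \cite{WZ20}, and those in \cite{Das,STZ} for the adjoint module, have just the operations of Proposition~\ref{prop:fail} in arities $\leqslant2$. Every term of their defining equations contains the differential or one of the $m_k$. So we obtain an example by setting all of these to zero on $A=\bfk a\oplus\bfk b$, where $|a|=0$ and $|b|=1$. Put
\[
Ta=a,\qquad Tb=0,\qquad h_l(a,a)=b,
\]
and let all other operations vanish, except for $h_r(a,a)=-b$ in the Lie case. Then $\zeta(a,a)=b$ in the associative case and $\zeta(a,a)=2b$ in the Lie case. This two-dimensional algebra cannot be rectified.
\end{exam}

\section{From averaging associative algebras to averaging Lie algebras}\label{sec:comm}

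An averaging operator on an associative algebra is also one for the commutator bracket. This construction lifts to the resolutions. We indicate $\cP$ by a superscript.

\begin{prop}
There is a morphism of dg operads $\Av_\infty^{\Lie}\to\Av_\infty^{\Ass}$ which sends generators to linear combinations of generators and induces the commutator construction on homology.
\end{prop}

\begin{proof}
Define a natural map of associative algebras $\rho:R^{\Ass}(V)\to R^{\Lie}(V)$ by induction on arity, through the formula $\Phi\rho=\rho_M\Phi$. Here $\rho_M$ is the map of modules induced by $\rho$ in lower arities. It is the identity on $dV$ and commutes with $d$. Formula \eqref{eq:prod} shows that $\rho$ is multiplicative.

Let $\mathrm{ab}:\Ass(V)\to\Com(V)$ be the abelianization. The assignment $(\mu,\theta)\mapsto(\mathrm{ab}\circ\mu,\ \rho\circ\theta)$ defines a morphism of graded operads, given on generators by the transposes of $\mathrm{ab}$ and $\rho$. The maps induced by $\rho$ commute with $\pi$ and $K_+$. By induction in \eqref{eq:delta}, $\rho$ commutes with $\delta$. So the assignment preserves the equations \eqref{eq:MC}. Applying this to $A=\Av_\infty^{\Ass}$ shows that the morphism commutes with $\partial$. In degree $0$ it fixes $T$ and sends the bracket to the commutator.
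\end{proof}

\end{document}
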